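\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RO}{\mathscr{O}}
\newcommand{\RD}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Dc}{\D^{\mathrm b}_{\mathrm{coh}}}
\newcommand{\Dq}{\D^{\mathrm b}_{\mathrm{qc}}}
\newcommand{\Dh}{\D^{\mathrm b}_{\mathrm{hol}}}
\newcommand{\pD}{{}^{p}\D}
\newcommand{\pt}{{}^{p}\tau}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spz}{\rightsquigarrow}
\newcommand{\cl}[1]{\overline{\{#1\}}}
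\newcommand{\Lt}{\otimes^{\mathrm L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dep}{depth}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[t-structures and D-modules along a foliation]
{t-structures on the derived categories of coherent D-modules along a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
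Kashiwara determined which decreasing sequences of families of supports on a
regular scheme define a $t$-structure on the derived category of coherent
$\RO$-modules. We solve the same problem for coherent modules over the ring of
differential operators along any foliation, in any characteristic. His theorem
is the case of rank zero. We also give a criterion for families of holonomic
$\RD$-modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite-dimensional Noetherian separated scheme. Write $x\spz y$
when $y\in\cl x$, and let $c(x,y)$ be the codimension of $\cl y$ in $\cl x$. A
\emph{supporting function} is a bounded function $p\colon X\to\Z$ with
$p(x)\le p(y)$ for $x\spz y$. It encodes a decreasing sequence of families of
supports. Kashiwara \cite{K} attached to $p$ a $t$-structure on $\Dq(\A)$, for
every left Noetherian quasi-coherent $\RO_X$-ring $\A$. For $X$ regular and
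$\A=\RO_X$, he proved that it induces a $t$-structure on $\Dc(\A)$ if and only if
\begin{equation}\label{eq:K}
p(y)-p(x)\le c(x,y)\qquad\text{whenever } x\spz y
\end{equation}
(\cite[Theorem 5.9]{K}). For $\A=\RD_X$, he proved that the codimension function
induces a $t$-structure on holonomic complexes, and he showed by an example that
it need not do so on coherent complexes. So \eqref{eq:K} is not the right
condition for differential operators.

Here we find the right condition. Let $X$ be Gorenstein, let $\LL$ be a
foliation of rank $r$ on $X$, and let $\A$ be its enveloping algebra, the ring
of differential operators along $\LL$. If the residue field $k(x)$ has
characteristic zero, let $\ell(x)$ be the dimension of the part of
$\LL\otimes k(x)$ tangent to $\cl x$. Otherwise put $\ell(x)=r$. Our main result
(Theorem \ref{th:main}) says that \emph{$p$ induces a $t$-structure on $\Dc(\A)$
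if and only if}
\begin{equation}\label{eq:main}
p(y)-p(x)\le\max\{1,\ c(x,y)-\ell(x)\}\qquad\text{whenever } x\spz y .
\end{equation}
No base field is assumed, and the leaves need not be algebraic. For $\LL=0$ this
is \eqref{eq:K}. For $\RD_X$ on a connected smooth variety it says that
$\max p-\min p\le1$. For $\RD_{X/S}$, where $f\colon X\to S$ is a smooth
morphism of smooth varieties in characteristic zero, it reads
\[
p(y)-p(x)\le\max\{1,\ \dim\cl{f(x)}-\dim\cl y\}.
\]

Condition \eqref{eq:main} is sufficient for every Lie algebroid. It is also
necessary for every Lie algebroid when $X$ has prime characteristic and finite
Frobenius morphism. In characteristic zero, necessity fails for Lie algebroids
with isotropy, and the answer can depend on whether a parameter is rational
(Example \ref{ex:iso}). We have no criterion in that generality.

We also treat families of holonomic modules over a base of positive dimension.
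There the right side of \eqref{eq:main} is replaced by $\max\{1,c(f(x),f(y))\}$
(Theorem \ref{th:hol}).

\smallskip
Notation and the duality functor are set up in \S\ref{s:prel}.

In \S\ref{s:suff} we construct coherent complexes of large depth by truncating
the dual. This gives sufficiency.

Necessity, which is the harder half, is the subject of \S\ref{s:nec}. In
characteristic zero we start from the delta function of a curve through $y$
transverse to the leaves, and spread it over $\cl x$ by means of a resolvent in
a non-archimedean Banach space. The module so obtained obstructs coherence.

The main theorem and its special cases are in \S\ref{s:main}, and holonomic
modules are in \S\ref{s:hol}. The transverse curve is produced in
\S\ref{s:curve}.

\smallskip
For $\A=\RO_X$, the sufficiency of \eqref{eq:K} on schemes with a dualizing
complex goes back to Deligne; see \cite{AB,Ga}. The criterion was extended to
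singular schemes in \cite{AJS,T,CLMP}, the last of which covers
finite-dimensional CM-excellent schemes. Thus we claim nothing new for $r=0$.
For noncommutative $\A$, Yekutieli and Zhang \cite{YZ} studied the dual of the
standard $t$-structure and related it to the Auslander condition; their point of
view underlies Lemma \ref{lem:trunc}. Fiorot and Monteiro Fernandes \cite{FM}
described this dual $t$-structure by supports for relative holonomic modules.
We know of no earlier criterion for general $p$ on coherent $\RD$-modules. The
number $\ell(x)$ is a version of the differential dimension in Goodearl's
formula for global dimension \cite{Go}.

\section{t-structures and Lie algebroids}\label{s:prel}

From now on $X$ is a finite-dimensional Noetherian separated Gorenstein scheme.
Put $c(x)=\dim\RO_{X,x}$, so that $c(x,y)=c(y)-c(x)$ for $x\spz y$.

A \emph{Lie algebroid} is a locally free $\RO_X$-module $\LL$ of finite rank $r$
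with a Lie bracket and an $\RO_X$-linear Lie homomorphism to the derivations of
$\RO_X$ (the anchor), such that $[\xi,f\eta]=f[\xi,\eta]+\xi(f)\eta$. Let $\A$
be its enveloping algebra. For the order filtration, $\gr\A=\Sym\LL$
(\cite[Theorem 3.1]{Ri}). Hence the ordered monomials $\xi^\alpha$ in a local
basis of $\LL$ form a basis of $\A$ over $\RO_X$ on either side, and $\A$ is
left and right Noetherian. Multiplicative sets of functions are Ore sets. When
$X$ is affine we identify $\Dc(\A)$ with the bounded derived category of
finitely generated $\A(X)$-modules. Supports are always taken in $X$.

We call $\LL$ \emph{nonsingular at $x$} if
$\LL\otimes k(x)\to\Der(\RO_{X,x},k(x))$ is injective. In that case there are
$u_1,\dots,u_r\in\RO_{X,x}$ and a basis $\partial_i$ of $\LL_x$ with
$\partial_i(u_j)=\delta_{ij}$. The $\partial_i$ commute, since their brackets
kill every $u_j$. A \emph{foliation} is a Lie algebroid which is nonsingular at
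every point. For any $\LL$ put
\[
\Theta_x=\{\xi\in\LL_x\,;\,\xi(\m_x)\subset\m_x\}/\m_x\LL_x,\qquad
\ell(x)=\begin{cases}\dim_{k(x)}\Theta_x&\text{if }\operatorname{char}k(x)=0,\\
r&\text{otherwise.}\end{cases}
\]
The space $\Theta_x$ inherits a bracket and acts on $k(x)$ by derivations. The
action is faithful if $\LL$ is nonsingular at $x$.

For $M\in\Dq(\A)$ put $\dep_xM=\inf\{i\,;\,H^i_{\m_x}(M_x)\ne0\}$. By
\cite[Lemma 3.4, Theorem 3.5]{K}, a supporting function $p$ defines the
$t$-structure
\begin{align*}
\pD^{\le0}&=\{M\,;\,H^i(M)_x=0\text{ for all $x$ and all $i>p(x)$}\},\\
\pD^{\ge0}&=\{M\,;\,\dep_xM\ge p(x)\text{ for all }x\}
\end{align*}
on $\Dq(\A)$. Its truncation functors $\pt^{<0}$, $\pt^{\ge0}$ commute with
restriction to open subsets. We say that $p$ \emph{induces a $t$-structure} on a
triangulated subcategory if the intersections of these two classes with it form
a $t$-structure, that is, if $\pt^{\ge0}$ preserves it. Symbols without $p$
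refer to the standard $t$-structure. For a distinguished triangle
$M_1\to M\to M_2\xrightarrow{+1}$, adjunction gives (compare
\cite[Lemma 2.1]{K})
\begin{equation}\label{eq:oct}
\pt^{\ge0}M\simeq\pt^{\ge0}M_2\ \text{ if }M_1\in\pD^{<0},\qquad
\pt^{<0}M_1\simeq\pt^{<0}M\ \text{ if }M_2\in\pD^{\ge0}.
\end{equation}

Let $M$ be a coherent left or right $\A$-module. Let $j(M)$ be the codimension
in $\Spec\Sym\LL$ of the support of $\gr M$ for a good filtration, with
$j(0)=\infty$. In a short exact sequence, $j$ of the middle term is the minimum
of $j$ of the other two. Localization does not decrease $j$. Write
$M^*=\R\mathscr{H}om_\A(M,\A)$. Locally $\gr\Ext^i_\A(M,\A)$ is, for a suitable
good filtration, a subquotient of $\Ext^i_{\gr\A}(\gr M,\gr\A)$
(\cite[Appendix D]{HTT}). As $\gr\A$ is Gorenstein, we get
\begin{equation}\label{eq:aus}
H^i(M^*)=0\ \text{ for }i<j(M),\qquad j(H^i(M^*))\ge i\ \text{ for all }i.
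\end{equation}
In particular $\A$ has locally finite injective dimension on both sides. So $*$
is a duality between bounded coherent complexes of left and of right modules.
It preserves supports.

For $y\in X$, the module $I_y=H^{c(y)}_{\m_y}(\RO_{X,y})$ is an injective hull
of $k(y)$, and the other local cohomology modules of $\RO_{X,y}$ vanish. Let
$H_y$ be the right $\A_y$-module $I_y\otimes_{\RO_{X,y}}\A_y$. For a bounded
coherent complex $E$ of right modules,
\begin{equation}\label{eq:loc}
\R\Gamma_{\m_y}(E^*_y)\simeq\R\Hom_{\A_y}(E_y,H_y)[-c(y)].
\end{equation}
To see this, resolve $E_y$ by finite free modules and compute
$\R\Gamma_{\m_y}$ with a \v Cech complex.

The next lemma is a form of Bernstein's inequality; compare \cite{Go}.

\begin{lemma}\label{lem:bern}
If $M\neq0$ is a finitely generated left or right $\A_x$-module which is
$\m_x$-torsion, then $j(M)\le c(x)+\ell(x)$.
\end{lemma}

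\begin{proof}
By symmetry we treat left modules. Passing to a submodule, we may assume that
$M=\A_x/J$ with $\m_x\subset J$. Let $\fa$ be the image of $\gr J$ in
$\Sym(\LL\otimes k(x))=k(x)[\xi_1,\dots,\xi_r]$. It is a proper homogeneous
ideal, and $j(M)=c(x)+\operatorname{ht}\fa$. This settles the case of positive
characteristic.

In characteristic zero, let $\xi_1,\dots,\xi_{\ell(x)}$ span $\Theta_x$. For
$f\in\m_x$ we have $[J,f]\subset J$, so $\fa$ is stable under the
$k(x)$-linear derivation sending $\xi_i$ to $\xi_i(f)\bmod\m_x$. These
derivations have the same span as the $\partial/\partial\xi_i$ with
$i>\ell(x)$. If a homogeneous element of $\fa$ contained a monomial in these
variables alone, differentiation would produce a nonzero constant in $\fa$.
Hence $\fa\subset(\xi_1,\dots,\xi_{\ell(x)})$.
\end{proof}

\section{Coherent complexes of large depth}\label{s:suff}

In this section $X$ is affine and $\LL$ is any Lie algebroid.

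\begin{lemma}\label{lem:trunc}
Let $\Sigma\subset\RO_X(X)$ be a multiplicative set and $e$ an integer. Let
$M\in\Dc(\A)$ lie in $\D^{\ge0}$. Then $j(H^i(M^*))\ge i$ for all $i$. Suppose
that $H^0(M)$ has no $\Sigma$-torsion and that $\Sigma^{-1}M^*\in\D^{\le e}$,
and put $N=(\tau^{\le e}M^*)^*$. Then $\Sigma^{-1}M\to\Sigma^{-1}N$ is an
isomorphism, $N\in\D^{\ge0}$, and $H^0(N)$ has no $\Sigma$-torsion.
\end{lemma}

\begin{proof}
The module $H^i(M^*)$ is filtered by subquotients of $H^{i+k}(H^k(M)^*)$ with
$k\ge0$. So $j(H^i(M^*))\ge i$ by \eqref{eq:aus}. Again by \eqref{eq:aus}, the
dual of each $H^i(M^*)[-i]$ lies in $\D^{\ge0}$, and hence so does $N$.

There is a triangle $P\to M\to N\xrightarrow{+1}$ with $P=(\tau^{>e}M^*)^*$.
We have $\Sigma^{-1}P=0$, and all cohomology modules of $P$ have $j>e$ by
\eqref{eq:aus}. Let $Q$ be the $\Sigma$-torsion submodule of $H^0(N)$. Since
$H^0(M)$ embeds in $\Sigma^{-1}H^0(N)$, its image meets $Q$ in zero. So $Q$
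embeds in $H^1(P)$, and $Q^*\in\D^{>e}$. Therefore
\[
\Hom(Q,H^0(N))=\Hom(Q,N)=\Hom(\tau^{\le e}M^*,Q^*)=0,
\]
and $Q=0$.
\end{proof}

\begin{prop}\label{prop:depth}
Let $M\in\Dc(\A)$ lie in $\D^{\ge0}$, and let $x$ be a generic point of
$\Supp M$. There is a morphism $M\to N$ in $\Dc(\A)$ which is an isomorphism at
$x$, such that $\Supp N\subset\cl x$ and
\[
\dep_yN\ge\max\{1,\ c(x,y)-\ell(x)\}\qquad\text{for }x\spz y,\ y\ne x.
\]
\end{prop}

\begin{proof}
Take an injective resolution $I$ of $M_x$ over $\A_x$, in degrees $\ge0$. Its
terms are injective over $\RO_{X,x}$ by flatness, and its cohomology is
$\m_x$-torsion. So $\Gamma_{\m_x}(I)\to I$ is a quasi-isomorphism. Truncating
and passing to a subcomplex, we represent $M_x$ by a bounded complex $C$ of
finitely generated $\m_x$-torsion $\A_x$-modules in degrees $\ge0$.

Represent $M$ by a bounded above complex $P$ of finitely generated projective
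modules. The isomorphism $M_x\simeq C$ comes from a map of complexes $P\to C$.
Choose a subcomplex $M_1\subset C$ of finitely generated $\A(X)$-modules which
contains the image of $P$ and generates $C$ over $\A_x$. Then $M\to M_1$ is an
isomorphism at $x$, and $\Supp M_1\subset\cl x$. Moreover $H^0(M_1)$ has no
$\Sigma$-torsion, where $\Sigma$ is the set of functions not vanishing at $x$.

Put $e=c(x)+\ell(x)$. As $j(H^i(M_1^*))\ge i$, Lemma \ref{lem:bern} gives
$(M_1^*)_x\in\D^{\le e}$. Let $N=(\tau^{\le e}M_1^*)^*$. By \eqref{eq:loc},
$\dep_yN\ge c(y)-e=c(x,y)-\ell(x)$. Since some element of $\Sigma$ vanishes at
$y$, Lemma \ref{lem:trunc} gives $\dep_yN\ge1$.
\end{proof}

\section{Obstructions to coherence}\label{s:nec}

Fix $x\spz y$ with $x\ne y$, and normalize $p$ so that $p(x)=0$. Put
\[
R=\RO_{X,y},\quad \m=\m_y,\quad L=\LL_y,\quad A=\A_y,\quad d=c(x,y)-1 .
\]
Let $\fp\subset R$ be the prime of $x$, and let $B=R/\fp$, a local domain of
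dimension $d+1$. Every finitely generated $A$-module is the stalk of a coherent
$\A$-module, namely of a large enough coherent submodule of its direct image
under $\Spec R\to X$.

Part (i) of the next lemma follows the proof of \cite[Theorem 5.9]{K}.

\begin{lemma}\label{lem:obs}
Let $M\in\Dc(\A)$ be such that $M_y$ is supported in $V(\fp)$ and
$M_x\in\D^{\ge0}$. Put $N=\pt^{\ge0}M$.
\begin{enumerate}
\item $M_x\to N_x$ is an isomorphism, and $N_y\in\D^{\ge0}$.
\item Suppose that $p(y)\ge2$, that $N$ is coherent, and that $M$ is a module
with $M_y\subset M_x$. Let $g\in\m\setminus\fp$ act $A$-linearly on $M_y$, and
suppose that $M_y[1/g]/M_y$ is $\m$-torsion. Then $M_y=gM_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near $y$, the complex $M$ is supported in $Z=\cl x$, and hence so is $N$.
As $p\ge0$ on $Z$, we have $N\simeq\R\Gamma_ZN\in\D^{\ge0}$ near $y$
(\cite[Lemma 3.4]{K}). So $(\pt^{<0}M)_x$ lies in $\D^{\ge0}$. It also lies in
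$\D^{<0}$, and therefore vanishes.

(ii) By (i), $M_y$ embeds in $N^0=H^0(N_y)$, and $H^i_\m(N^0)=0$ for $i\le1$.
Let $U$ be the punctured spectrum of $R$. Then
$M_y[1/g]=\Gamma(U;M_y)\subset\Gamma(U;N^0)=N^0$. Since $N^0$ is Noetherian,
the chain of $A$-submodules $g^{-k}M_y$ is stationary.
\end{proof}

\begin{prop}\label{prop:pos}
Suppose that $k(x)$ has characteristic $q>0$ and that $d\le r$. Suppose either
that $\LL$ is nonsingular at $y$, or that $R/qR$ is finite over its subring of
$q$-th powers. If $p$ induces a $t$-structure on $\Dc(\A)$, then $p(y)\le1$.
\end{prop}

\begin{proof}
Let $\fq\subset R$ be the inverse image of the ideal of $R_\fp$ generated by
$q$ and the $q$-th powers of the elements of $\fp$. It is $\fp$-primary and
stable under derivations. Put $\bar R=R/\fq$ and $\bar A=A/\fq A$. The subring
$R_0\subset\bar R$ of $q$-th powers is central in $\bar A$.

There are commuting elements $z_1,\dots,z_r\in\bar A$ such that $\bar A$ is a
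finite free module over the polynomial ring $\bar R[z]$, with $\bar R$ acting
on the left and the $z_i$ on the right. In the first case take
$z_i=\partial_i$. In the second, let $\xi_1,\dots,\xi_r$ be a basis of $L$. The
maps $\ad(\xi_i^{q^k})$, $k\ge0$, are $R_0$-linear endomorphisms of
$\bar R\oplus L/\fq L$, which is finite over the Noetherian ring $R_0$. So one
of them is an $R_0$-linear combination of the preceding ones. This gives a
central element $z_i$ whose symbol is a power of $\xi_i$, as required.

Choose $q$-th powers $g,t_1,\dots,t_d\in\m$ forming a system of parameters of
$B$. Then $g$ is a nonzerodivisor of $\bar R$. Regard
\[
C=\bar R[t_1/g,\dots,t_d/g][z_{d+1},\dots,z_r]
\]
as a quotient of $\bar R[z]$ by $z_i\mapsto t_i/g$ for $i\le d$. Let $M$ be the
image of $\bar A$ in the left module
$\bar A[1/g]\big/\sum_{i\le d}\bar A[1/g](gz_i-t_i)$. It is a cyclic
$A$-module, and it equals $\bar A\otimes_{\bar R[z]}C$, a nonzero finite free
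$C$-module. Hence $M\subset M_\fp$. The quotient $M[1/g]/M$ is $\m$-torsion,
because it vanishes after inverting $g$, any $t_i$, or any element of $\fp$.

If $p(y)\ge2$, Lemma \ref{lem:obs} (ii) shows that $g$ is a unit of $C$, and so
of $B[t_1/g,\dots,t_d/g]$. Then $g^k\in\m\,(g,t_1,\dots,t_d)^kB$ for some $k$.
This contradicts the analytic independence of a system of parameters
(\cite[Theorem 14.5]{Ma}).
\end{proof}

In characteristic zero there may be no function $g$ as in Lemma
\ref{lem:obs} (ii), and both $\cl x$ and the foliation induced on it may be
singular at $y$. We therefore construct the dual of a test object. This needs
information only near one curve, which the following lemma supplies. It is
proved in \S\ref{s:curve}.

\begin{lemma}\label{lem:curve}
Let $B$ be a Noetherian local domain of dimension $d+1$, and let $g\ne0$ be a
nonunit with $\Q\subset B[1/g]$. Let $\zeta_1,\dots,\zeta_d$ be derivations of
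$B$, and let $u_1,\dots,u_d\in B$ satisfy $\zeta_i(u_j)=g\delta_{ij}$. Then
there are a prime $\fc\not\ni g$ and elements $t_1,\dots,t_d\in\fc$ with
$\det(\zeta_i(t_j))\notin\fc$.
\end{lemma}

\begin{prop}\label{prop:E}
Suppose that $k(x)$ has characteristic zero, that $\LL$ is nonsingular at $x$,
and that $d\le\ell(x)$. There is a cyclic right $A$-module $E$ such that
\begin{enumerate}
\item $\Supp E=V(\fp)$,
\item $j(E_\fp)\ge c(y)-1$,
\item the $A$-linear maps $E\to H_y$ have zero common kernel.
\end{enumerate}
\end{prop}

The model is the $(s,u)$-plane foliated by $\partial_u$. There $E$ is generated
by the functional $f\mapsto\sum_k s^k(\partial_u^kf)(s,0)$, which is the
expansion of $\int_0^\infty e^{-u/s}f\,du/s$. Modulo each power of $s$ it is
supported at the origin, yet no nonzero function annihilates it.

\begin{proof}
\emph{Step 1: commuting vector fields.}
As $\Theta_x$ acts faithfully on $k(x)=\operatorname{Frac}B$, it has a basis
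$\theta_i$ with $\theta_i(u_j)=\delta_{ij}$ for suitable $u_j\in B$. The
$\theta_i$ commute. We keep only $\theta_1,\dots,\theta_d$. Choose
$g\in\m\setminus\fp$ such that each $g\theta_i$ is the image of some
$\zeta_i\in L$. We take $g$ divisible by the characteristic of $k(y)$ if that
is positive, so that $\Q\subset B[1/g]$. We have $\zeta_i(\fp)\subset\fp$.
Lemma \ref{lem:curve} gives a prime $\fc\supset\fp$ of $R$ with $g\notin\fc$,
and $t_1,\dots,t_d\in\fc$ with $\det(\zeta_i(t_j))\notin\fc$.

Let $\kappa$ be a positive integer, to be fixed in Step 2. Put
\[
w_j=t_j/g^\kappa,\qquad J_{ij}=g\,\zeta_i(t_j)-\kappa\, t_j\,\zeta_i(g),\qquad
h=\det J .
\]
Then $\zeta_i(w_j)=g^{-\kappa-1}J_{ij}$. The class of $h$ modulo $\fc$ is
nonzero and \emph{does not depend on $\kappa$}. With $J'$ the adjugate matrix of
$J$, put
\[
\eta_i=\sum_jJ'_{ij}\zeta_j\in L,\qquad D_i=g^{\kappa+1}h^{-1}\eta_i\in L[1/gh].
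\]
Then $D_i(w_j)=\delta_{ij}$. The images of the $D_i$ in $\Theta_x$ form a basis
of the span of $\theta_1,\dots,\theta_d$, and this span is closed under the
bracket. Since $[D_i,D_j]$ kills every $w_k$, its image in $\Theta_x$ is zero.
Thus
\begin{equation}\label{eq:comm}
[D_i,D_j]\in\fp L[1/gh].
\end{equation}

\emph{Step 2: a Banach module.}
The Noetherian local domain $R/\fc$ is not a field, so it is dominated by a
complete discrete valuation ring $V$. Let $\Lambda$ be the fraction field of
$V$; it has characteristic zero. Let $|\cdot|$ be its absolute value, and
$\eps\colon R_\fc\to\Lambda$ the natural map. Fix $\rho$, independent of
$\kappa$, with $0<\rho<\min\{|\eps(g)|,|\eps(h)|\}$. Take a basis
$\xi_1,\dots,\xi_r$ of $L$, and let $W$ be the completion of the right
$A$-module $\Lambda\otimes_RA$ for the norm
\[
\Bigl\|\sum_\alpha a_\alpha\otimes\xi^\alpha\Bigr\|
=\max_\alpha|a_\alpha|\,\rho^{-|\alpha|}.
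\]
For $\eta\in L$ and $f\in R$, the operator $\xi^\alpha\eta$ has order at most
$|\alpha|+1$, and $\xi^\alpha f-f\xi^\alpha$ has order less than $|\alpha|$.
Hence
\[
\|\omega\eta\|\le\rho^{-1}\|\omega\|,\qquad
\|\omega f-\eps(f)\omega\|\le\rho\|\omega\| .
\]
So $A$ acts continuously on $W$. The elements $g$ and $h$ act invertibly, and
they multiply norms by $|\eps(g)|$ and $|\eps(h)|$. Thus $W$ is a right
$A[1/gh]$-module, and $D_i$ acts with norm at most
\[
\rho_1=|\eps(g)|^{\kappa+1}\,|\eps(h)|^{-1}\rho^{-1}.
\]
Since $|\eps(g)|<1$, we can fix $\kappa$ so that $\rho_1<1$.

The closed subspace $W_0=\{\omega\,;\,\omega\fp=0\}$ contains
$\one=1\otimes1$. It is stable under $R[1/gh]$, and under the $D_i$ because
$\eta_i(\fp)\subset\fp$. By \eqref{eq:comm} the $D_i$ commute on $W_0$. So
$F(D)$ acts on $W_0$ for every $F\in V[[z_1,\dots,z_d]]$. Define
\[
\sigma=\one\cdot\prod_{i=1}^d(1-D_i)^{-1}=\sum_\alpha\one\cdot D^\alpha,
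\qquad E=\sigma A\subset W .
\]

\emph{Step 3: proof of {\rm(i)}.}
We have $\sigma\fp=0$. It remains to show that $\sigma f=0$ with $f\in R$
implies $f\in\fp$.

First, the map $F\mapsto\one\cdot F(D)$ is injective. Indeed, let
$\lambda\colon W\to\Lambda$ be the coefficient of $\xi^0$. It kills $WL$,
because $AL$ annihilates $1\in R$, and so it kills each $WD_i$. Since
$\one\cdot w_i=0$, we have
$\one\cdot F(D)w_i=\one\cdot(\partial F/\partial z_i)(D)$. Hence
$\lambda(\one\cdot F(D)w^\gamma)=(\partial^\gamma F)(0)$ for all $\gamma$, and
these values determine $F$.

Put $a_\beta=\eps(D^\beta(f))$. The function $D^\beta(f)$ is an iterated
commutator of $f$ with the $D_i$, and it multiplies $\one$ by $a_\beta$. So
$|a_\beta|\le\rho_1^{|\beta|}$. The Leibniz rule gives
$\sigma f=\one\cdot F(D)$, where
\[
F=\sum_{\beta,\gamma}\binom{\beta+\gamma}{\beta}a_\beta z^\gamma
=\sum_\beta a_\beta\prod_i(1-z_i)^{-\beta_i-1}.
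\]
Suppose that $\sigma f=0$, so that $F=0$. If some $a_\beta$ is nonzero, divide
by one of largest absolute value and reduce modulo the maximal ideal of $V$.
Only finitely many terms survive. We obtain a nontrivial polynomial relation
among the $(1-z_i)^{-1}$, which is impossible. So all the $a_\beta$ vanish.

Thus the image of $f$ lies in the kernel $\fa$ of the Taylor homomorphism
\[
B_\fc\to k(\fc)[[z_1,\dots,z_d]],\qquad
b\mapsto\sum_\beta\eps(D^\beta(b))\,z^\beta/\beta!\,.
\]
This local homomorphism is bijective on residue fields and sends $w_i$ to
$z_i$. So the completion of $B_\fc/\fa$ maps onto the power series ring, and
$\dim B_\fc/\fa\ge d$. But $B_\fc$ is a domain of dimension at most $d$, since
$\fc\ne\m$. Hence $\fa=0$ and $f\in\fp$.

\emph{Step 4: proof of {\rm(ii)}.}
The function $w_i$ kills $\one$ and commutes with $D_j$ for $j\ne i$. Hence
$\sigma(1-D_i)w_i=0$. The symbols $-w_iD_i$ of these $d$ operators are linearly
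independent in $L\otimes k(x)$, because the $w_i$ are nonzero in $k(x)$. As
$\sigma\fp=0$, we get $j(E_\fp)\ge c(x)+d=c(y)-1$.

\emph{Step 5: proof of {\rm(iii)}.}
Let $\omega=\sum b_\alpha\otimes\xi^\alpha\in W$ with $b_{\alpha_0}\ne0$. Choose
$0\ne v\in V$ with $b_{\alpha_0}\notin vV$. Since $I_y$ is an injective
cogenerator for $R$-modules, there is an $R$-linear map
$\mu\colon\Lambda\to I_y$ with $\mu(vV)=0$ and $\mu(b_{\alpha_0})\ne0$. The
$A$-linear map $\mu\otimes1\colon\Lambda\otimes_RA\to H_y$ kills the ball of
radius $|v|$. It therefore extends by continuity to an $A$-linear map
$W\to H_y$, where $H_y$ is discrete. This map sends $\omega$ to
$\sum\mu(b_\alpha)\otimes\xi^\alpha\neq0$.
\end{proof}

\begin{corollary}\label{cor:zero}
Under the hypotheses of Proposition \ref{prop:E}, if $p$ induces a
$t$-structure on $\Dc(\A)$, then $p(y)\le1$.
\end{corollary}

\begin{proof}
Extend $E$ to a coherent right $\A$-module. Put $n=c(y)$, $M=E^*[n-1]$ and
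$N=\pt^{\ge0}M$. By Proposition \ref{prop:E} (ii) and \eqref{eq:aus}, we have
$M_x\in\D^{\ge0}$. So $M\to N$ is an isomorphism at $x$, by Lemma
\ref{lem:obs} (i). As $N$ is coherent, we may dualize. We obtain
$u\colon E'=N^*[n-1]\to E$, which is an isomorphism at $x$.

Suppose that $p(y)\ge2$. Then \eqref{eq:loc} gives
$\Hom(E'_y,H_y)=H^1_\m(N_y)=0$. So every map $E_y\to H_y$ kills the image of
$H^0(u)_y$, and $H^0(u)_y=0$ by Proposition \ref{prop:E} (iii). Then $E_x=0$,
contrary to Proposition \ref{prop:E} (i).
\end{proof}

\section{t-structures on $\Dc(\A)$}\label{s:main}

\begin{theorem}\label{th:main}
Let $X$ be a finite-dimensional Noetherian separated Gorenstein scheme, and let
$\A$ be the enveloping algebra of a foliation $\LL$ on $X$. For a supporting
function $p$, the following are equivalent.
\begin{enumerate}
\item $p$ induces a $t$-structure on $\Dc(\A)$.
\item $p(y)-p(x)\le\max\{1,\ c(x,y)-\ell(x)\}$ whenever $x\spz y$.
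\item $p(y)\le p(x)+1$ whenever $x\spz y$ and $c(x,y)\le\ell(x)+1$.
\end{enumerate}
For an arbitrary Lie algebroid,
{\rm(iii)}$\Leftrightarrow${\rm(ii)}$\Rightarrow${\rm(i)}. The three conditions
remain equivalent if $X$ is a $\Q$-scheme and $\LL$ is nonsingular at all
non-closed points. They also remain equivalent, for every $\LL$, if $X$ has
prime characteristic and finite Frobenius morphism.
\end{theorem}

\begin{proof}
In all the stated cases, (i)$\Rightarrow$(iii) follows from Proposition
\ref{prop:pos} and Corollary \ref{cor:zero}. Clearly (ii) implies (iii).

(iii)$\Rightarrow$(ii). If $c(x,y)>\ell(x)+1$, choose a chain of
specializations from $x$ to $y$ whose first step has codimension $\ell(x)+1$
and whose other steps have codimension one. It has $c(x,y)-\ell(x)$ steps, and
$p$ grows by at most one at each.

(ii)$\Rightarrow$(i). The question is local, so let $X$ be affine. We show that
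the truncations of $M\in\Dc(\A)$ are coherent by Noetherian induction on
$\Supp M$, on the pattern of \cite[Theorem 6.2]{K}. Let $M\ne0$. The minimum
$a$ of $p$ on $\Supp M$ is attained at a generic point $x$ of $\Supp M$. Then
$\tau^{<a}M\in\pD^{<0}$, so by \eqref{eq:oct} we may replace $M$ by
$\tau^{\ge a}M$. If now $M_x=0$, the induction hypothesis applies. Otherwise
apply Proposition \ref{prop:depth} to $M[a]$. We get $M\to N$, an isomorphism at
$x$, with $N$ coherent and supported in $\cl x$. By (ii), $N\in\pD^{\ge0}$.
Complete this morphism to a triangle $M'\to M\to N\xrightarrow{+1}$. Then
$\Supp M'\subset\Supp M\setminus\{x\}$, so $\pt^{<0}M\simeq\pt^{<0}M'$ is
coherent.
\end{proof}

\begin{corollary}\label{cor:cases}
Let $X$ be a connected smooth variety over a field of characteristic zero.
\begin{enumerate}
\item $p$ induces a $t$-structure on $\Dc(\RD_X)$ if and only if
$\max p-\min p\le1$. The same holds for every Lie algebroid of rank at least
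$\dim X-1$ with generically injective anchor, for instance for logarithmic
vector fields along a normal crossing divisor.
\item Let $f\colon X\to S$ be a smooth morphism to a smooth variety. Then $p$
induces a $t$-structure on $\Dc(\RD_{X/S})$ if and only if
\[
p(y)-p(x)\le\max\{1,\ \dim\cl{f(x)}-\dim\cl y\}\qquad\text{whenever }x\spz y.
\]
\item Let $\LL=\RO_X\theta$, where $\theta$ is a vector field with isolated
zeros. The function $p(x)=\max\{0,c(x)-1\}$ induces a $t$-structure on
$\Dc(\A)$ if and only if $\theta$ has no invariant irreducible closed subvariety
$Z$ with $2\le\dim Z<\dim X$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Sufficiency follows from the theorem. For necessity apply Corollary
\ref{cor:zero} to the generic point $x$ of $X$, for which $\ell(x)=r$.

(ii) Here $\Theta_x=\Der_{k(f(x))}(k(x))$, so
$\ell(x)=\dim\cl x-\dim\cl{f(x)}$.

(iii) The inequality \eqref{eq:main} holds when $x$ is the generic point of
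$X$. For other $x$ we have $p(y)-p(x)=c(x,y)$, so it fails exactly when
$\ell(x)=1$ and $c(x,y)\ge2$.
\end{proof}

The equivalence in Theorem \ref{th:main} does not extend to all Lie algebroids.

\begin{example}\label{ex:iso}
Let $X=\Spec\C[u,a,b]$, let $\lambda>0$ be real, and put
$\theta=\partial_u+a\partial_a+\lambda b\partial_b$. Let
$\LL=\RO_X\theta\oplus\RO_Xz$, where $z$ has zero anchor and $[\theta,z]=0$.
Let $p$ be $0$ at the generic point, $2$ at the closed points, and $1$
elsewhere. Since $\ell=2$ at the generic point, \eqref{eq:main} fails for every
$\lambda$. Nevertheless \emph{$p$ induces a $t$-structure on $\Dc(\A)$ if and
only if $\lambda$ is irrational}.

Indeed, $\A(X)$ is also the ring of differential operators along the foliation
spanned by $\theta$ on $Y=X\times\Spec\C[z]$. Let $\pi\colon Y\to X$ be the
projection. The functions $p$ and $p\circ\pi$ define the same class
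$\pD^{\le0}$, hence the same $t$-structure. Apply condition (iii) of the
theorem on $Y$. It fails exactly when some irreducible $\theta$-invariant
hypersurface of $Y$ dominates $X$ and contains a closed fibre of $\pi$.

If $\lambda=m/n$ in lowest terms, then $a^mz=b^n$ is such a hypersurface. Let
$\lambda$ be irrational. The integral curves
$\tau\mapsto(u_0+\tau,a_0e^\tau,b_0e^{\lambda\tau})$ with $a_0b_0\ne0$ are
Zariski dense, so $\theta$ kills only the constants in $\C(X)$. In the function
field of an invariant hypersurface dominating $X$ we have $\theta(z)=0$. So
$\theta$ kills the coefficients of the monic minimal polynomial of $z$ over
$\C(X)$. Hence $z$ is constant on the hypersurface, which then contains no
fibre.
\end{example}

\section{t-structures on $\Dh(\RD_{X/S})$}\label{s:hol}

Let $f\colon X\to S$ be a smooth morphism of relative dimension $r$ between
connected smooth varieties over a field of characteristic zero. Assume that the
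nonempty fibres $X_s$ are connected, and let $\eta_s$ be the generic point of
$X_s$. By flatness, $\cl{\eta_s}=f^{-1}(\cl s)$. Put $\A=\RD_{X/S}$. We call a
coherent $\A$-module $M$ \emph{holonomic} if $M\otimes_{\RO_S}k(s)$ is a
holonomic $\RD_{X_s}$-module for every $s\in S$. This is weaker than the
condition on characteristic varieties used in \cite{FM}. For $X=S$ all coherent
$\RO_X$-modules are holonomic. The next lemma is an analogue of results in
\cite[\S2]{FM}.

\begin{lemma}\label{lem:hol}
Holonomic modules are closed under subquotients and extensions. If $E$ is a
bounded complex with holonomic cohomology, then so is $E^*$. If moreover
$E\in\D^{\le e}$, then $\dep_yE^*\ge c(f(y))+r-e$ for all $y$.
\end{lemma}

\begin{proof}
Let $X$ and $S$ be affine, and localize at $t\in S$. The maximal ideal $\n$ of
$\RO_{S,t}$ is central, so the Artin--Rees lemma holds for it. Let $M$ be
holonomic. A subquotient of $M$ killed by $\n$ is a subquotient of some
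$M/\n^kM$, and is therefore holonomic over $\RD_{X_t}$. This gives the
assertion on subquotients; the one on extensions is clear. By the Koszul
complex, it also shows that $M\Lt k(t)$ has holonomic cohomology.

It follows that a bounded coherent complex has holonomic cohomology if and only
if all its derived fibres do. (For the converse, start from the top cohomology
module.) Now $E^*\Lt k(t)$ is the dual of $E\Lt k(t)$ over $\RD_{X_t}$. So it is
holonomic, and it lies in $\D^{\ge r-e}$ if $E\in\D^{\le e}$. Since
$\R\Hom_{\RO_{S,t}}(k(t),-)\simeq(-)\Lt k(t)[-c(t)]$, we get
$\R\Gamma_\n(E^*)\in\D^{\ge c(t)+r-e}$. The bound on the depth at points over
$t$ follows.
\end{proof}

\begin{theorem}\label{th:hol}
Suppose that $\dim S\ge1$. For a supporting function $p$ on $X$, the following
are equivalent.
\begin{enumerate}
\item $p|_U$ induces a $t$-structure on $\Dh(\RD_{U/S})$ for every open
$U\subset X$.
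\item $p(y)-p(x)\le\max\{1,\ c(f(x),f(y))\}$ whenever $x\spz y$.
\end{enumerate}
In particular the codimension function fails {\rm(i)} when $r\ge1$.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). We may assume that $U=X$ and $S$ are affine. For
$0\ne M\in\Dh(\A)$ we use Noetherian induction on the closure of $f(\Supp M)$.
Among its generic points choose $s$ with $p(\eta_s)$ minimal, and normalize
$p(\eta_s)=0$. Then $p\ge0$ on $\Supp M$, and $p\le1$ on $X_s$. By
\eqref{eq:oct} we may replace $M$ by $\tau^{\ge0}M$, and then by the cone of
$Q\to M$, where $Q$ is the largest submodule of $H^0(M)$ on whose support
$p\ge1$. Now $\dep_yM\ge p(y)$ for all $y\in X_s$.

Let $\Sigma$ be the set of functions on $S$ not vanishing at $s$. As $\Sigma$
is central, $\Hom$ in $\Dc(\A)$ commutes with inverting $\Sigma$. So the
objects isomorphic to $\Sigma^{-1}M_1$, with $M_1\in\Dh(\A)$ supported over
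$\cl s$, form a triangulated subcategory. It contains each $\Sigma^{-1}H^i(M)$:
take for $M_1$ the image of $H^i(M)$ in this localization. Hence it contains
$\Sigma^{-1}M$, and there is a morphism from $M$ to such an $M_1$ which becomes
an isomorphism after inverting $\Sigma$. Truncating $M_1$ and taking a cone as
above, we may assume that $M_1\in\D^{\ge0}$ and that $H^0(M_1)$ has no
$\Sigma$-torsion.

Put $e=c(s)+r$. Every $x\in X_s$ has $c(x)+\ell(x)=e$. Lemma \ref{lem:bern},
applied at the generic points of the supports of the $H^i(M_1^*)$, gives
$\Sigma^{-1}M_1^*\in\D^{\le e}$. Let $N=(\tau^{\le e}M_1^*)^*$. By Lemmas
\ref{lem:trunc} and \ref{lem:hol}, $N$ is holonomic, $M\to N$ is an isomorphism
over $s$, and $\dep_yN\ge\max\{1,c(s,f(y))\}$ when $f(y)\in\cl s\setminus\{s\}$.
So $N\in\pD^{\ge0}$ by (ii). The induction hypothesis applies to the fibre of
$M\to N$, and \eqref{eq:oct} concludes.

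(i)$\Rightarrow$(ii). We first show that
\begin{equation}\label{eq:one}
p(y)\le p(\eta_s)+1\qquad\text{if }s\spz t=f(y)\text{ and }c(s,t)=1 .
\end{equation}
We may assume that $y$ is closed in $X_t$ and that $p(\eta_s)=0$. Shrink $X$
and $S$ around $y$ and $t$. Choose relative \'etale coordinates
$u_1,\dots,u_r$ vanishing at $y$, with dual vector fields $\partial_i$, and a
function $g$ on $S$ vanishing at $t$ but not at $s$. Let $Z=\cl{\eta_s}$ with
its reduced structure. Let $\partial_i$ act on $\RO_Z[1/g]$ by
$\nabla_i=\partial_i+u_i/g$, and let $M$ be the submodule generated by $1$. It
is holonomic, being a quotient of $\A/\sum_i\A(g\partial_i-u_i)$. Where $u_i$
is invertible we have $g^{-k-1}=u_i^{-1}\nabla_i(g^{-k})$. So $M_y[1/g]/M_y$ is
$\m_y$-torsion.

Put $B=\RO_{Z,y}$, and let $C$ be the $g$-adic completion of
$B/(u_1,\dots,u_r)$. In $C$, the element $g$ is neither a unit nor a
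zerodivisor. With $\Delta=\sum\partial_i^2$, define
\[
\lambda\colon B[1/g]\to C[1/g],\qquad \lambda(b)=\bigl(e^{-g\Delta/2}b\bigr)\big|_{u=0}.
\]
From $e^{-g\Delta/2}(u_i+g\partial_i)=u_ie^{-g\Delta/2}$ we get
$\lambda\circ\nabla_i=0$. Since $\A=\RO_X+\sum\partial_i\A$, it follows that
$\lambda(M_y)\subset C$. But $\lambda(1/g)=1/g$, so $1\notin gM_y$. Lemma
\ref{lem:obs} (ii) now gives $p(y)\le1$, which is \eqref{eq:one}.

Let $x\spz y$, $s=f(x)$ and $t=f(y)$. If $s\ne t$, apply \eqref{eq:one} along a
saturated chain from $s$ to $t$, and use $p(\eta_s)\le p(x)$. If $s=t$ is not
the generic point of $S$, choose $s'\spz s$ with $c(s',s)=1$; then
$p(y)\le p(\eta_{s'})+1\le p(x)+1$. If $s=t$ is the generic point, choose
$y\spz y'$ with $c(f(y'))=1$, which is possible as $\dim S\ge1$; then
$p(y)\le p(y')\le p(\eta_s)+1\le p(x)+1$.
\end{proof}

When $S$ is a point, \eqref{eq:K} is needed only generically. We record this
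for comparison. The sufficiency argument is that of \cite[Theorem 6.2]{K}, and
the condition is the analogue of Gabber's for \'etale sheaves \cite{Ga}.

\begin{prop}
A supporting function $p$ induces a $t$-structure on $\Dh(\RD_X)$ if and only
if every $x$ has an open neighbourhood $U$ such that $p(y)-p(x)\le c(x,y)$ for
all $y\in U\cap\cl x$.
\end{prop}

\begin{proof}
Let $Z=\cl x$. Where $Z$ is smooth, the direct image of a nonzero vector bundle
with integrable connection on $Z$ has depth $c(x,y)$ at $y\in Z$.

For necessity take $M=\mathscr{H}^{c(x)}_Z(\RO_X)[-p(x)]$. As in Lemma
\ref{lem:obs} (i), $\pt^{<0}M$ vanishes at $x$. Being coherent, it vanishes
near $x$. So $p(y)\le\dep_yM=p(x)+c(x,y)$ for $y\in Z$ near $x$.

For sufficiency repeat the induction in the proof of Theorem \ref{th:main},
with $N=\R j_*(M|_U)$. Here $j\colon U\to X$ is a neighbourhood of $x$ as in the
statement, so small that $U\cap Z$ is smooth and the cohomology modules of
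$M|_U$ are direct images of connections on $U\cap Z$. Then $N$ is holonomic and
has infinite depth outside $U$, so $N\in\pD^{\ge0}$.
\end{proof}

\section{Proof of Lemma \ref{lem:curve}}\label{s:curve}

For a prime $\fc\not\ni g$ of $B$, let $\nu(\fc)$ be the dimension of the
subspace of $k(\fc)^d$ spanned by the vectors $(\zeta_i(t))_i$ with $t\in\fc$.
We must find $\fc$ with $\nu(\fc)=d$. Consider the primes $\fc\not\ni g$ with
\[
\dim B/\fc+\nu(\fc)\ge d+1 .
\]
The zero ideal is one of them. Choose one with $\nu=\nu(\fc)$ maximal, and
suppose that $\nu<d$. Then $C=B/\fc$ has dimension at least $2$.

Choose $t_1,\dots,t_\nu\in\fc$ and a $\nu\times\nu$ minor $\mu$ of
$(\zeta_i(t_j))$ with $\mu\notin\fc$. As $\nu<d$, there is a derivation
$\zeta=\sum b_i\zeta_i$, with $b_i\in B$ not all in $\fc$, such that
$\zeta(\fc)\subset\fc$. It acts on $C$, and $\zeta(u_i)=gb_i\ne0$ in $C$ for
some $i$.

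Choose a nonunit $a\in C$ with $\dim C/(a,g)=\dim C-2$, and put
$e=g\zeta(a)-a\zeta(g)$. Replacing $a$ by $a+u_ig$ adds $g^2\zeta(u_i)$ to $e$,
so we may assume that $e\ne0$. For $n\in\Z$ choose a prime $\fq_n$ of $C$,
minimal over $a-ng$, with $\dim C/\fq_n=\dim C-1$. It has height one. It does
not contain $g$, by the choice of $a$. The $\fq_n$ are distinct, because
$(n-n')g$ is invertible in $C[1/g]$ for $n\ne n'$. Hence $e\mu\notin\fq_n$ for
some $n$.

Let $\fc'\subset B$ be the inverse image of this $\fq_n$, and let $t\in\fc'$
lift $a-ng$. In $C$ we have $g\zeta(t)-t\zeta(g)=e$, so $\zeta(t)\notin\fc'$.
On the other hand $\zeta(t_j)\in\fc'$ for all $j$, and the vectors attached to
$t_1,\dots,t_\nu$ remain independent over $k(\fc')$ because $\mu\notin\fc'$.
So $\nu(\fc')\ge\nu+1$. As $g\notin\fc'$ and $\dim B/\fc'=\dim B/\fc-1$, this
contradicts the choice of $\fc$.\qed

\end{document}
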